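\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\title{Integral State Sums for Quantum Groups at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
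\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}

\begin{document}

\begin{abstract}
For odd $r$, Geer and Patureau-Mirand used quantum $\slt$ to define a state sum
$\tau(M,L,h_1,h_2)$ of a link $L$ in a closed $3$-manifold $M$ with two homology
classes. We extend this invariant to all simple Lie algebras and to even $r$,
and we find the optimal bound on its denominators. The values of the invariant
assemble into one element of a group ring. For $\slt$ its coefficients lie in
$r^{b_1(M)-1}\Z[\xi]$, except for knots in rational homology spheres, where
they lie in $r^{-3}\Z[\xi]$. The bounds are attained for every Lie algebra and
every first Betti number. The manifold need not be orientable, and the link may
be empty if $b_1(M)\geq2$.
\end{abstract}
\maketitle

\section*{Introduction}

At a root of unity $\xi$, generic nilpotent representations of quantum $\slt$
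have quantum dimension zero, so the Turaev--Viro construction \cite{TV} does
not apply to them. Geer, Patureau-Mirand and Turaev \cite{GPT} obtained a state
sum by using modified dimensions and, as in \cite{BB}, a link passing through
all vertices of the triangulation. For $\xi$ of order $2r$ with $r$ odd, Geer
and Patureau-Mirand \cite{GP} showed that the corresponding $6j$-symbols are
Laurent polynomials over $\Z[\xi]$. They deduced a refined invariant
$\tau_R(M,L,h_1,h_2)$ with values in a ring $R$ \cite[Theorem 3]{GP}. Their sum
carries a factor $r^{-2N}$, where $N$ is the number of vertices. It therefore
presupposes that $r$ is invertible in $R$, and the bound it gives on
denominators grows with the triangulation. Denominators do occur: the unknot in
$S^3$ has invariant $r^{-3}$.

The symbols were later computed for all $r$ in \cite{CM}. For oriented
manifolds, the unrefined complex-valued sum was extended to all simple Lie
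algebras at odd roots of unity in \cite{GP2}, and it was recently recovered
from a skein-theoretic field theory in \cite{CGHP}. As far as we know, its
denominators have not been determined. Integrality is known for the $SU(2)$
Witten--Reshetikhin--Turaev invariants \cite{BCL} and for Hennings invariants
\cite{CK}. Divisibility governed by the first Betti number appears in
\cite{CoM,Gi} for $SO(3)$ at prime levels.

Here we define the refined invariant for every simple Lie algebra $\g$, under a
condition on $r$ which in types $A$, $D$, $E$ is just $r\geq2$. We show that it
comes from a single element $\tau(M,L)$ of the group ring of an abelian group
$\Gamma$. For $\slt$ this group is $H_1(M,\Z)\oplus H^2(M,\Z)$, and Theorem
\ref{T:main} says that
$$
\tau(M,L)\in r^{\,b_1(M)-1}\,\Z[\xi][\Gamma]
$$
unless $L$ is a knot in a rational homology sphere, in which case the exponent
is $-3$. None of these exponents can be raised. In particular, if $b_1(M)>0$,
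the invariant of \cite{GP} exists over every $\Z[\xi]$-algebra, including those
in which $r=0$. The universal element of \cite[Proposition 4]{GP} requires $M$
to be oriented, with torsion prime to $r$; neither assumption is needed here.

Two mechanisms produce the divisibility. Summing over states is a trace along a
covering of tori, which gives a power of $r$. A component of $L$ can also be
placed in a tunnel, where it contributes the trace of a matrix whose powers have
bounded denominators. The second argument is in the spirit of Gilmer's work on
almost integral theories \cite{Gi}.

The first section lists the properties of the $6j$-symbols that we need. The
second constructs the invariant and proves the bounds. Everything that requires
representation theory is postponed to the third section.

\section{Integral $6j$-symbols}\label{S:J}

Let $\g$ be a simple complex Lie algebra with root lattice $Q$ and Weyl vector
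$\rho$. Short roots have $(\beta,\beta)=2$ and long roots have
$(\beta,\beta)=2d_\g$. Let $\xi$ be a root of unity and $r$ the order of
$\xi^2$. \emph{We assume that $r>d_\g$ and that $r$ is prime to $d_\g$.} Put
$\varrho=(r-1)\rho$ and $\Lambda=Q+\Z\varrho$, so that $\Lambda=Q$ for odd $r$.
Define
$$
\chi(y)=\prod_{\beta>0}\frac{y^{r\beta/2}-y^{-r\beta/2}}{y^{\beta/2}-y^{-\beta/2}}
=\sum_\nu m_\nu y^\nu\in\Z[\Lambda],\qquad D=\chi(1).
$$
The exponents $\nu$ lie in $\varrho+Q$, between $-\varrho$ and $\varrho$. We
have $m_\nu=m_{-\nu}$ and $m_\varrho=1$.

A \emph{color} is an element of the torus $T=\Hom(Q,\C^*)$. For $\nu\in\Lambda$
let $\xi^\nu$ be the color $\beta\mapsto\xi^{(\nu,\beta)}$. Set
$$
A=\xi^Q,\quad Q_0=\{\nu\in Q:\xi^\nu=1\},\quad \ell=|A|,\quad
G=T/A=\Hom(Q_0,\C^*).
$$
A color $t$ \emph{lies over} the element $\bar t=t\xi^\varrho A$ of $G$. We call
$t$ and $\bar t$ \emph{generic} if $t(\beta)^{2r}\neq1$ for all roots $\beta$,
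and we then put
$$
\qd(t)=\prod_{\beta>0}\frac{t(\beta)-t(\beta)^{-1}}{t(\beta)^r-t(\beta)^{-r}}
=\Big(\sum_\nu m_\nu t(2\nu)\Big)^{-1}.
$$
For $\slt$ we have $\ell=D=r$. If $\xi$ has odd order prime to the determinant
of the Cartan matrix, then $\ell=r^{\operatorname{rk}\g}$ and
$\ell D^2=r^{\dim\g}$.

Integrality will be checked one prime at a time. Throughout, $\OO$ is the
localization of $\Z[\xi]$ at an arbitrary maximal ideal. A Laurent polynomial
over $\OO$ is \emph{primitive} if one of its coefficients is a unit. For
variable colors $q_1,\dots,q_k$, let $\OO(q_1,\dots,q_k)$ be the discrete
valuation ring obtained from the Laurent polynomials on $T^k$ over $\OO$ by
inverting the primitive ones.

\begin{proposition}\label{P:J}
There exist the following data.
\begin{enumerate}
\item For three generic colors, a space
$H(a,b,c)=\bigoplus_{h\in\Lambda}H_h(a,b,c)$, with coherent identifications for
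all six orderings of the colors. The part of \emph{height} $h$ has dimension
$m_h$ if $abc=\xi^h$ and is zero otherwise. It is dual to
$H_{-h}(a^{-1},b^{-1},c^{-1})$.
\item For a tetrahedral graph with generic colors on its oriented edges, a
linear form $\J$ on the tensor product of the four spaces of its vertices. It
vanishes unless the four heights add up to $0$. It is invariant under all $24$
symmetries of the tetrahedron, and under reversing an edge and inverting its
color.
\end{enumerate}
They have two further properties.
\begin{enumerate}
\setcounter{enumi}{2}
\item The forms $\J$ satisfy the Biedenharn--Elliott and orthonormality
identities of \cite{GPT}, with weights $\qd$.
\item Fix the heights, and view $a,b$, or the colors $q_1,q_2,q_3$ of a triangle
of the tetrahedron, as variables. The spaces $H_h$ have bases, defined off the
zeros of a primitive polynomial, in which the identifications, the pairings and
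their inverses have entries in $\OO(a,b)$, and $\J$ has entries in
$\OO(q_1,q_2,q_3)$.
\end{enumerate}
\end{proposition}

The proof occupies Subsections \ref{S:cat}--\ref{S:int}. Note also that
$\qd(t)$ is a unit of $\OO(t)$.

\section{$3$-manifold invariant}

Let $M$ be a closed connected $3$-manifold, orientable or not, and let $L$ be a
non-empty link in $M$. We write $b_1$ for the first Betti number of $M$.

\subsection{The state sum}
A \emph{skeleton} of $(M,L)$ is a simple polyhedron $P\subset M$ such that:
\begin{itemize}
\item $L$ meets $P$ transversally in its faces, at points called \emph{dots};
\item each component of $M\setminus P$ is a ball meeting $L$ in one unknotted
arc;
\item the two sides of every face belong to different balls.
\end{itemize}
If all faces are discs with at most one dot and no triple line is a circle,
then $P$ is dual to an $H$-triangulation in the sense of \cite{GP}, and we call
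it \emph{special}. Special skeleta exist, and any two are related by isotopies
of $(M,L)$, $H$-Pachner moves and $H$-bubble moves \cite[Propositions 4.20 and
4.23]{BB}. Orientability plays no role in this; see \cite[Section 4]{Am} and
\cite[Section 2]{GP}. An $H$-Pachner move is a $2$--$3$ move away from $L$, and
an $H$-bubble move is a case of the move in Lemma \ref{L:moves}(2). We only use
skeleta related to special ones by the moves of that lemma.

A \emph{coloring} is a $2$-cycle $\Phi\in Z_2(P,G)$. It is \emph{admissible} if
its values are generic. Since every face separates two different balls,
admissible colorings are Zariski dense in each class of $H_2(M,G)$. A
\emph{state} of $\Phi$ is a chain $\varphi\in C_2(P,T)$ lying over $\Phi$. A
state assigns to an oriented edge the space $H(a,b,c)$ of the three adjacent
faces. It assigns to a vertex $x$ the form $\J_x$ of the link of $x$.

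Let $h$ be a $\Lambda$-valued $1$-cycle on the edges of $P$. Contract
$\bigotimes_x\J_x$ along all edges, keeping the part of height $h(e)$ on the
edge $e$. A circular edge contributes the dimension of that part. Call the
result $\J(\varphi,h)$. We also fix an auxiliary class
$\omega\in H^1(M\setminus L,\Z)$. Since $h$ avoids $L$, the element
$\omega(h)\in\Lambda$ is defined. For admissible $\Phi$ put
$$
|P|_\Phi=\sum_\varphi\ \prod_f\qd(\varphi(f))^{\mathrm{eu}(f\setminus L)}
\sum_h\J(\varphi,h)\,y^{\omega(h)}\,[h]\ \in\ \C[\Lambda][H_1(M,\Lambda)],
$$
where $f$ runs over the faces and $\mathrm{eu}$ is the Euler characteristic. For
a ball $\B$ whose arc has meridian $\mu$, put
$$
\kappa_\B=\ell\,\chi\big(y^{\omega(\mu)}\big)\in\Z[\Lambda].
$$
It depends only on the component of $L$, and equals $\ell D$ at $y=1$. The next
two proofs adapt arguments of \cite{BB,GPT,GP}.

\begin{lemma}\label{L:moves}
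Assume that all colorings below are admissible.
\begin{enumerate}
\item A $2$--$3$ move or a lune move away from $L$ preserves $|P|_\Phi$.
\item Let $P'$ be obtained by cutting a ball $\B$ into $\B_1$ and $\B_2$ along a
disc meeting $L$ once. Then
$|P'|_{\Phi\cdot\partial(g\B_1)}=\kappa_\B|P|_\Phi$ for $g\in G$.
\item $|P|_\Phi$ depends only on the class of $\Phi$ in $H_2(M,G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Proposition \ref{P:J}(3). The move takes place in a ball disjoint
from $L$, so the heights outside this ball determine $[h]$ and $\omega(h)$.

(2) Shrink $\B_1$ to a small bubble around its dot on $\partial\B$. The boundary
of the disc sweeps over part of $\partial\B$, and the skeleton changes by moves
as in (1). Every value of an intermediate coloring is a value of one of the two
given colorings, so it is generic. The final bubble consists of two dotted discs
bounded by a meridian $\mu$. If the surrounding face has color $a$, the bubble
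contributes
$$
\sum_{b,c}\sum_h\dim H_h(a,b,c)\,y^{\omega(\mu)h}=\ell\,\chi(y^{\omega(\mu)}).
$$

(3) Shrinking $\B_2$ instead of $\B_1$ gives
$|P|_\Phi=|P|_{\Phi\cdot\partial(g\B)}$ for generic $g$. Any admissible coloring
is joined to a generic coloring of its class by such changes, made one ball at
a time.
\end{proof}

\begin{proposition}\label{P:inv}
The quotient $\tau_\omega(M,L,h_2)=|P|_\Phi/\prod_\B\kappa_\B$ depends only on
$M$, $L$, $\omega$ and $h_2=[\Phi]$.
\end{proposition}
\begin{proof}
Join two skeleta by a sequence of moves and carry a coloring along it. Multiply
by $\partial(g_\B\B)$, with generic $g_\B$, for each ball $\B$ that occurs in the
sequence. All colorings become admissible, and Lemma \ref{L:moves} applies.
\end{proof}

The value at $y=1$ does not depend on $\omega$. We write it as
$$
\tau(M,L,h_2)=\sum_{h_1\in H_1(M,\Lambda)}\tau(M,L,h_1,h_2)\,h_1 .
$$
Let $\Gamma=H_1(M,\Lambda)\oplus H^2(M,Q_0)$. Since
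$H_2(M,G)=\Hom(H^2(M,Q_0),\C^*)$, the ring $\C[\Gamma]$ embeds in the ring of
functions from $H_2(M,G)$ to $\C[H_1(M,\Lambda)]$.

\begin{theorem}\label{T:main}
The function $h_2\mapsto\tau(M,L,h_2)$ is an element $\tau(M,L)$ of
$\Q(\xi)[\Gamma]$, and is a diffeomorphism invariant of $(M,L)$.
\begin{enumerate}
\item If $b_1\geq1$, or if $L$ has at least two components, then
$$\tau(M,L)\in\ell^{\,b_1-1}\,\Z[\xi][\Gamma].$$
\item If $b_1=0$ and $L$ is a knot, then
$\tau(M,L)\in\ell^{-1}D^{-2}\,\Z[\xi][\Gamma]$.
\item Both bounds are optimal for all $\g$ and $\xi$. For each $b_1\geq0$ there
is a pair as in {\rm(1)} for which the coefficients of $\tau(M,L)$ generate the
fractional ideal $\ell^{\,b_1-1}\Z[\xi]$. The unknot in $S^3$ has invariant
$\ell^{-1}D^{-2}$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are proved in Subsection \ref{S:proof}, and part (3) in
Subsection \ref{S:ex}.

\subsection{Summing over states}
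Let $P$ be special, with $N$ balls, and orient its faces. Multiplying each color
by $\xi^\varrho$ identifies the states of $\Phi$ with its lifts
$\psi\in C_2(P,T)$. Let $z\in T^s$ be a family of auxiliary variables. A
\emph{local denominator} is a primitive polynomial in some monomials of
$(\psi,z)$, where these monomials can be given arbitrary independent values by
changing $z$ and multiplying $\psi$ by a boundary.

\begin{lemma}\label{L:sum}
Let $\Theta_0:H_2(M,G)\to\C$ be a function. Suppose that, for generic $z$ and for
$\Phi$ generic in any given class, $\Theta_0([\Phi])$ is given by a fixed finite
sum of expressions
$$
\sum_{\psi\mapsto\Phi,\ \partial\psi=\epsilon}\ \frac{p(\psi,z)}{q(\psi,z)} .
$$
Here $\epsilon\in C_1(P,A)$, $p$ is a Laurent polynomial over $\OO$, and $q$ is a
product of local denominators. Then
$\Theta_0\in\ell^{N+b_1-1}\OO[H^2(M,Q_0)]$.
\end{lemma}
\begin{proof}
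Multiply each local denominator by its translates under $C_2(P,A)$. We may then
assume that all expressions have the same $q$, a product of local denominators
that depend only on $(\Phi,z)$.

Let $n$ be the number of faces and $k$ the rank of
$\partial:C_2(P,\Z)\to C_1(P,\Z)$. Choose a basis $u_1,\dots,u_k$ of a complement
of the cocycles in $C^1(P,\Z)$. If the equation $\partial\psi=\epsilon$ has a
solution at all, it is equivalent to the $k$ equations
$\psi(\delta u_i)\epsilon(u_i)^{-1}=1$. For a lift of a cycle, their left sides
lie in $A$. The characteristic function of $1\in A$ is
$\ell^{-1}\sum_{\beta\in Q/Q_0}\beta$. Hence we can drop the condition
$\partial\psi=\epsilon$, at the cost of multiplying $p$ by $\ell^{-k}$ times a
Laurent polynomial over $\OO$. The sum of a monomial over all lifts of $\Phi$ is
either $0$ or $\ell^n$ times a monomial in $\Phi$. Since $\mathrm{eu}(P)=N$, we
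have $n-k=b_2(P)=N+b_1-1$. Therefore
\begin{equation}\label{E:qp}
q(\Phi,z)\,\Theta_0([\Phi])=\ell^{N+b_1-1}p'(\Phi,z)
\end{equation}
for a Laurent polynomial $p'$ over $\OO$.

Put $R_0=\OO[H^2(M,Q_0)]$. The character group of $Z_2(P,G)\times T^s$ splits as
$H^2(M,Q_0)\oplus\Xi$, where $\Xi$ is the character lattice of the torus
$B_2(M,G)\times T^s$. Write $q=\sum q_\alpha\alpha$ and
$p'=\sum p'_\alpha\alpha$ in $R_0[\Xi]$. Restricting \eqref{E:qp} to each
homology class gives $q_\alpha\Theta_0=\ell^{N+b_1-1}p'_\alpha$ for all $\alpha$.

Distinct monomials of a local denominator have distinct images in $\Xi$. So each
factor of $q$, and hence $q$ itself, is non-zero modulo every maximal ideal of
$R_0$. The $q_\alpha$ thus generate the unit ideal, and the lemma follows.
\end{proof}

\subsection{Tunnels}\label{S:tunnel}
Write $L=L_1\sqcup L_2$ with $L_1\neq\emptyset$, and let $P$ be a special
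skeleton of $(M,L_1)$. After an isotopy fixing $L_1$, the link $L_2$ lies in $P$.
To see this, draw a diagram of $L_2$ on $P$ with crossings inside faces. Join
the crossings to the boundaries of their faces by disjoint arcs missing the
dots, and push the boundaries along these arcs. This isotopy of $P$ unzips the
faces into two sheets, and we put the two branches of each crossing on different
sheets. We may assume that each component of $L_2$ misses the vertices and,
after more unzipping, crosses the edges transversally at least twice.

Let $K$ be a component of $L_2$ which crosses the edges $s$ times. Let $W$ be a
thin tubular neighborhood of $K$, a solid torus or a solid Klein bottle. Then
$P\cap W$ is a band along $K$ with $s$ half-discs attached, which we call
\emph{fins}. Take a thinner tube around $K$. Remove the part of $P$ inside it,
add its boundary, and add one dotted meridian disc between any two consecutive
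fins. We call this a \emph{tunnel}. Its $s$ new balls are its \emph{segments},
and the faces on the boundary of the tube are its \emph{walls}. Digging a tunnel
along each component of $L_2$ gives a special skeleton $P'$ of $(M,L)$.

A coloring of $P'$ has the same value on all pieces of a face of $P$, so it
defines a homologous coloring $\Phi$ of $P$. It is determined by $\Phi$ and by
its values $\bar z_j$ on one chosen wall of each segment, and these values are
arbitrary.

Fix the following discrete data for the tunnel along $K$:
\begin{itemize}
\item the heights and basis vectors on the $2s$ edges that meet $\partial W$;
\item the ratios, in $A$, of the colors of the band on the two sides of the
tunnel;
\item the total height $\nu$ of the two edges that cross a chosen meridian disc
of $W$.
\end{itemize}
The colors meeting $\partial W$ are then functions of $s$ variables
$a_1,\dots,a_s$, one for each section of the band. Every color in $W$ is a
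monomial in $(a,z)$ times an element of $\xi^\Lambda$. Let $\Sigma_W(a,z)$ be the
sum, over the colors and heights inside $W$, of the weights of the vertices,
edges and faces inside $W$. We include the powers of $y$, computed with a fixed
cocycle representing $\omega$. Write $\kappa$ for the factor $\kappa_\B$ of a
segment.

\begin{lemma}\label{L:tunnel}
We have $\Sigma_W=\kappa^sp/q$, where $p$ is a Laurent polynomial in $(a,z)$ over
$\OO[\Lambda]$, and $q$ is a product of primitive polynomials, each in the three
free colors at some vertex of $P'$.
\end{lemma}
\begin{proof}
By Proposition \ref{P:J}(4) we have $\Sigma_W=p'/q$, with $p'$ and $q$ of the
required form. We must show that $\kappa^s$ divides $p'$. Work in the factorial
ring $\mathcal R=\OO(a,z)[\Lambda]$. We may assume that the heights leaving $W$
add up to zero, since otherwise $\Sigma_W=0$.

Cut $W$ along the chosen meridian disc. This writes $\Sigma_W=\tr\mathcal M$ for
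a matrix $\mathcal M$ indexed by the colors and basis vectors, of total height
$\nu$, on the cut. The corresponding sum for the $k$-fold cyclic cover of $W$,
with lifted data, is $\tr\mathcal M^k$.

The cover has $ks$ segments. Give them independent variables
$z_1,\dots,z_{ks}$. The proof of Lemma \ref{L:moves}(2) is local, so we can use
it to absorb the segments $3,\dots,ks$ successively into the second one. The sum
becomes $\kappa^{ks-2}$ times the sum for a tunnel with two segments and
variables $z_1,z_2$. At each vertex of that tunnel the three free colors are
independent monomials in $(a,z_1,z_2)$, so its sum lies in $\mathcal R$. Both
sides are regular when we specialize $z_{j+s}=z_j$, because $s\geq2$. Hence
$$
\kappa^2\,\tr\big((\kappa^{-s}\mathcal M)^k\big)\in\mathcal R
\qquad\text{for all }k\geq1 .
$$

Let $v$ be the valuation of a prime element of $\mathcal R$, extended to an
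algebraic closure of the fraction field. Let $\lambda$ be a non-zero eigenvalue
of $\kappa^{-s}\mathcal M$, of multiplicity $n$. Inverting a Vandermonde matrix
expresses $n\lambda^k$ as a linear combination of consecutive power traces, with
coefficients independent of $k$. So $v(\lambda^k)$ is bounded below, and
$v(\lambda)\geq0$. It follows that $\kappa^{-s}\Sigma_W\in\mathcal R$. Finally
$\kappa\in\Z[\Lambda]$ has no common factor with a primitive polynomial in
$(a,z)$, so $\kappa^s$ divides $p'$ already in the Laurent polynomial ring.
\end{proof}

\begin{proposition}\label{P:split}
Let $L_1$ be a non-empty sublink of $L$. There is a product $\Pi$ of factors
$\chi(y^{\omega(\mu)})$, where each $\mu$ is a meridian of $L_1$, such that
$$
\Pi\cdot\tau_\omega(M,L,\cdot)\in\ell^{\,b_1-1}\OO[\Lambda][\Gamma].
$$
\end{proposition}
\begin{proof}
Compute $|P'|$ by summing first inside the tunnels. Choose one piece of each
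face of $P$. The colors of these pieces define a lift $\psi$ of $\Phi$. Fix the
heights and basis vectors on the edges outside the tunnels, the ratios between
the colors of pieces of the same face, and the total height $\nu$ of each
tunnel. These data determine $[h]\in H_1(M,\Lambda)$. The conditions they impose
on $\psi$ are either contradictory or of the form $\partial\psi=\epsilon$.

Divide by $\kappa_\B$ for every segment $\B$. By Lemma \ref{L:tunnel} and
Proposition \ref{P:J}(4), the summand is a Laurent polynomial in $(\psi,z)$ over
$\OO[\Lambda]$, divided by primitive polynomials in the free colors at vertices
of $P'$. These are local denominators, because the four balls at a vertex are
distinct. By Lemma \ref{L:moves}(3), the total depends only on $[\Phi]$. Apply
Lemma \ref{L:sum} to the coefficient of each element of
$\Lambda\oplus H_1(M,\Lambda)$. The total then lies in
$\ell^{N+b_1-1}\OO[\Lambda][\Gamma]$, where $N$ is the number of balls of $P$. To
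obtain $\tau_\omega$, it remains to divide by the $N$ factors
$\ell\chi(y^{\omega(\mu)})$ of these balls.
\end{proof}

Taking $\omega=0$ shows that $\tau(M,L)\in\Q(\xi)[\Gamma]$.

\begin{corollary}\label{C:split}
Suppose that $L=L_1\sqcup L_2$ with both parts non-empty, and that some $\omega$
is non-zero on every meridian of $L_1$ and zero on every meridian of $L_2$. Then
$\tau(M,L)\in\ell^{\,b_1-1}\Z[\xi][\Gamma]$.
\end{corollary}
\begin{proof}
Let $c(y)$ be the coefficient of an element of $\Gamma$ in
$\ell^{1-b_1}\tau_\omega$. Proposition \ref{P:split} for $L_2$ gives
$D^kc\in\OO[\Lambda]$ for some $k$. For $L_1$ it gives $\Pi c\in\OO[\Lambda]$ with
$\Pi$ primitive. By Gauss's lemma $c\in\OO[\Lambda]$. Now put $y=1$ and let $\OO$
vary.
\end{proof}

\subsection{Proof of the bounds}\label{S:proof}
We reduce to Corollary \ref{C:split} by adding components to $L$. The effect of
doing so is computed in Subsection \ref{S:cable}, with the following result. A
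homomorphism $\theta:H_1(M,\Z)\to\Z$ grades $\Z[\Gamma]$: the element $(h_1,u)$
has degree $(\theta(h_1),\rho)$.

\begin{proposition}\label{P:cable}
\begin{enumerate}
\item If $\mu$ is a meridian of $L$, then $\tau(M,L\cup\mu)=D^2\tau(M,L)$.
\item Let $\gamma$ be a framed orientation-preserving knot in $M$, and let
$\gamma^{k}$ denote $k$ parallel copies of it. There are
$c_0,\dots,c_{\ell^2}\in\Z[\Gamma]$ such that
$$
\sum_{k=0}^{\ell^2}c_k\,\tau(M,L\cup\gamma^{2k})=0
$$
for every non-empty link $L$ disjoint from $\gamma$. If $\theta(\gamma)=0$, then
$c_0$ is homogeneous of degree $0$. Otherwise its top degree part is, up to
sign, a single element of $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}, parts {\rm(1)} and {\rm(2)}]
Invariance is Proposition \ref{P:inv}. Suppose first that $b_1=0$, so that $M$
is a rational homology sphere. If $L$ has at least two components, apply
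Corollary \ref{C:split} with $L_1$ one component and $\omega$ a multiple of the
linking number with it. If $L$ is a knot, apply this to $L\cup\mu$ and use
Proposition \ref{P:cable}(1).

Now let $b_1\geq1$. Choose $\gamma$ as in Proposition \ref{P:cable}(2), of
infinite order in $H_1(M,\Z)$. For $k\geq1$, two adjacent copies in
$\gamma^{2k}$ bound a two-sided annulus missing the rest of $L\cup\gamma^{2k}$.
Let $\omega$ be the intersection number with this annulus. Corollary
\ref{C:split} gives
$\tau(M,L\cup\gamma^{2k})\in\ell^{\,b_1-1}\Z[\xi][\Gamma]$. Hence the same holds
for $c_0\tau(M,L)$. For a suitable grading, the top part of $c_0$ is a unit. So
multiplication by $c_0$ is injective on
$(\Q(\xi)/\ell^{\,b_1-1}\Z[\xi])[\Gamma]$, which proves the claim.
\end{proof}

We now return to the invariant of \cite{GP}. Let $\g=\slt$, let $r$ be odd and
let $\xi$ have order $2r$. Then $\Lambda\simeq Q_0\simeq\Z$, and
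$t\mapsto\bar t$ is the $r$-th power map of $\C^*$.

\begin{corollary}\label{C:sl2}
Let $R$ be a commutative $\Z[\xi]$-algebra, and let $h_1\in H_1(M,\Z)$ and
$h_2\in H_2(M,R^\times)$. Specializing $r^3\tau(M,L)$, or $r^{1-b_1}\tau(M,L)$ in
case {\rm(1)} of Theorem \ref{T:main}, gives an $R$-valued invariant of
$(M,L,h_1,h_2)$. For a coloring pair of \cite{GP} with $r\in R^\times$, the
specialization of $\tau(M,L)$ is the invariant $\tau_R(M,L,h_1,h_2)$ defined
there.
\end{corollary}
\begin{proof}
Only the last sentence needs proof. As explained in Remark \ref{R:sl2}, over
$\C$ the two state sums coincide. The symbols of \cite{GP} are Laurent
polynomials, so in \eqref{E:qp} we can take
$q=\prod_f(\Phi(f)-\Phi(f)^{-1})$ and work over $\Z[\xi]$. The computation of
$p'$ is valid for any coloring pair with $r\in R^\times$. Moreover \eqref{E:qp} is
an identity in $\Z[\xi][H^2(P,\Z)]$. Specialize it at an admissible coloring,
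perturbed as in \cite{GP} if necessary, and divide by $q$.
\end{proof}

The link can also be removed.

\begin{corollary}\label{C:empty}
For any $\g$, if $b_1\geq2$, there is a unique element
$\tau(M,\emptyset)\in\ell^{\,b_1-1}\Z[\xi][\Gamma]$ such that the relations of
Proposition \ref{P:cable}{\rm(2)} also hold for $L=\emptyset$.
\end{corollary}
\begin{proof}
Put $p(\gamma)=-\ell^{1-b_1}\sum_{k\geq1}c_k(\gamma)\tau(M,\gamma^{2k})$, which
lies in $\Z[\xi][\Gamma]$. For disjoint $\gamma,\gamma'$ we have
\begin{equation}\label{E:sym}
c_0(\gamma')\,p(\gamma)=c_0(\gamma)\,p(\gamma'),
\end{equation}
since both sides equal $\ell^{1-b_1}\sum_{k,k'\geq1}
c_k(\gamma)c_{k'}(\gamma')\tau(M,\gamma^{2k}\cup\gamma'^{2k'})$. Choose
$\gamma,\gamma'$ linearly independent in $H_1(M,\Q)$, and choose $\theta$ with
$\theta(\gamma)\neq0=\theta(\gamma')$. The ring
$\Z[\xi][\Gamma]/(c_0(\gamma'))$ is graded, and $c_0(\gamma)$ is not a zero
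divisor in it. So $p(\gamma')=c_0(\gamma')p_0$ for some
$p_0\in\Z[\xi][\Gamma]$. As $c_0(\gamma')$ is not a zero divisor, $p_0$ is
unique, and \eqref{E:sym} gives $p=c_0p_0$ for every knot. Set
$\tau(M,\emptyset)=\ell^{\,b_1-1}p_0$.
\end{proof}

\section{Skein calculus}

\subsection{Weight modules}\label{S:cat}
All statements above are preserved by automorphisms of $\C$. We may therefore
take $\xi=e^{2\pi i/k}$, and we write $\xi^x=e^{2\pi ix/k}$ for $x\in\C$. Let $U$
be the quantum group generated by $E_i$, $F_i$ and $K_\beta$ for $\beta\in Q$,
whose nilpotent parts $U^\pm$ are the $D$-dimensional ones of the small quantum
group. The $K_\beta$ are not required to have finite order. The coproduct is
$$
\Delta E_i=1\otimes E_i+E_i\otimes K_i,\qquad
\Delta F_i=K_i^{-1}\otimes F_i+F_i\otimes1 .
$$
Let $\cat^H$ be the category of finite-dimensional weight modules over the
unrolled version of $U$. Let $V_\lambda$ be the Verma module with highest weight
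$\lambda+\varrho$ and highest weight vector $v$. Its character is
$y^\lambda\chi(y)$. We use the following results, due to \cite{GP2,GP3} at odd
roots of unity and to \cite{Ru} in general.
\begin{itemize}
\item The category $\cat^H$ is ribbon, with pivot $K_{-2\varrho}$. Its braiding
$c$ is the flip composed with $\xi^{H\otimes H}\Theta$. Here $\xi^{H\otimes H}$
acts on weights $\mu,\mu'$ by $\xi^{(\mu,\mu')}$, and $\Theta\in U^+\otimes U^-$
is the canonical element of the non-degenerate Hopf pairing. The twist of
$V_\lambda$ is $\xi^{(\lambda,\lambda)-(\varrho,\varrho)}$.
\item If $\xi^\lambda$ is generic, every module with weights in
$\lambda+\varrho+Q$ is a direct sum of simple projective Verma modules. The
module $\St=V_0$ is also simple and projective.
\item The projective modules carry a non-zero modified trace. It gives an
invariant $F'$ of closed ribbon graphs, computed by cutting any projective edge.
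\end{itemize}
Evaluating on $v$ shows that a ring colored by $Z$ around a strand $V_\lambda$
acts by $\sum_\mu\dim Z_\mu\,\xi^{\pm2(\mu,\lambda)}$. With $t=\xi^\lambda$, this
gives
\begin{equation}\label{E:ring}
\text{$\St$ around $V_\lambda$ acts by }\qd(t)^{-1},\qquad
\text{$V_\lambda$ around $\St$ acts by }D .
\end{equation}
Give $\St$ the modified dimension $D^{-1}$. Cutting the Hopf link in two ways
shows that $V_\lambda$ then has modified dimension $\qd(t)$.

Let $\cat$ be the pivotal category with the same objects as $\cat^H$ and all
$U$-linear maps. As a $U$-module, $V_\lambda$ depends only on $t$. We denote it
by $V_t$ and grade it by $\Lambda$, with $v$ in degree $\varrho$. For distinct
generic $t$, these modules are simple and non-isomorphic. Morphism spaces
between their tensor products are $\Lambda$-graded.

\subsection{Duality and multiplicity modules}
Let $\ff$ span the part of degree $-2\varrho$ of $U^-$, which is its socle.
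Characters show that $V_t^*\simeq V_{t^{-1}}$. The module
$V_t\otimes V_{t^{-1}}$ is free over $U^-$. Its invariant vector has degree $0$
and lies in the image of $\ff$, so up to a scalar it is
$$
\mathsf b_t=\ff\cdot(v\otimes v).
$$
We use $\mathsf b_t$ to identify $V_t^*$ with $V_{t^{-1}}$. The pivotal rotation
of an invariant vector is the braiding times the twist, and it sends
$\mathsf b_t$ to $\mathsf b_{t^{-1}}$ because
$(\varrho+\lambda,\varrho-\lambda)+(\lambda,\lambda)-(\varrho,\varrho)=0$. Thus
we have basic data in the sense of \cite{GPT}.

Let $H_h(a,b,c)$ be the part of degree $-h$ of
$\Hom_\cat(\C,V_a\otimes V_b\otimes V_c)$. It vanishes unless $abc=\xi^h$. In that
case it is the space of invariants in $\cat^H$ of
$V_{\lambda_1}\otimes V_{\lambda_2}\otimes V_{\lambda_3}$, for any lifts
$\lambda_i$ of the colors with sum $h$. By characters its dimension is $m_h$.

Consider a connected trivalent graph in $S^2$ with homogeneous vectors at its
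vertices. If the heights do not add up to $0$, cutting any edge gives the zero
map, since $\End(V_t)$ lies in degree $0$. Otherwise the colors have lifts whose
sum at each vertex is the height: choose arbitrary lifts and correct them along
a spanning tree. So $F'$ is defined for such graphs in $\cat$. The theta graph
gives the pairings, and the tetrahedral graph gives $\J$. For $Y$ a sum of
generic modules $V_c$, we have the fusion rule
\begin{equation}\label{E:fusion}
\Id_Y=\sum_c\qd(c)\sum_ix_ix^i ,
\end{equation}
where $x_i:V_c\to Y$ and $x^i:Y\to V_c$ are bases with
$\qd(c)x^ix_j=\delta_{ij}$. The identities of Proposition \ref{P:J}(3) follow
from this as in \cite{GPT}.

To identify all six orderings we follow \cite[Chapter VI]{Tu} and \cite{GP}. Let
$\theta'_\lambda=\xi^{((\lambda,\lambda)-(\varrho,\varrho))/2}$. Exchange the
first two factors by
$\theta'_{\lambda_1}\theta'_{\lambda_2}\theta'^{-1}_{\lambda_3}\,c\otimes\Id$, and
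the last two likewise. These maps are involutive and satisfy the braid relation,
and their product is the pivotal rotation. The map reversing the order is the
half-twist braid times $\prod\theta'_{\lambda_i}$. Turning a planar graph over in
space therefore shows that its evaluation does not depend on the orientation of
$S^2$.

It remains to see that the exchange map does not depend on the lifts. It is the
flip composed with $\xi^{\mathsf e}\Theta$, where on degrees $\nu_1,\nu_2$
\begin{equation}\label{E:exp}
\mathsf e=(\lambda_1,h+\nu_2)+(\lambda_2,h+\nu_1)+(\nu_1,\nu_2)
-\tfrac12\big((h,h)+(\varrho,\varrho)\big).
\end{equation}
Now $h,\nu_1,\nu_2\in\varrho+Q$. So $h+\nu_i\in Q$, and the part of $\mathsf e$
not involving the $\lambda_i$ is an integer. Hence $\xi^{\mathsf e}$ is a monomial
in $a,b$ times an integer power of $\xi$. This proves parts (1)--(3) of
Proposition \ref{P:J}.

\begin{remark}\label{R:sl2}
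For $\slt$ and odd $r$, take $\ff=-\xi F^{r-1}$. Then $\mathsf b_t$ and $\theta'$
are the duality and half twist of \cite[Section 3]{GP}. That section constructs
symmetric self-dual bases of the spaces $H_h$, in which $\J$ is the polynomial
$\J_{i,j,k}$. Its modified trace is $(-1)^{(r-1)/2}$ times ours. Rescaling the
trace by a constant multiplies $|P|_\Phi$ by that constant to the power
$\mathrm{eu}(P\setminus L)=0$. So, with the orientation conventions of \cite{GP},
the two state sums agree.
\end{remark}

\subsection{Integral forms}\label{S:int}
Let $\uu^-\subset U^-$ be the $\OO$-algebra generated by the $F_i$. It is a graded
lattice. Let $\uu^+\subset U^+$ be the dual lattice, so that
$\Theta\in\uu^+\otimes\uu^-$. The algebra $\uu^-\OO[K_\beta]$ is stable under the
coproduct and the antipode, and by duality $\uu^+\OO[K_\beta]$ is also a Hopf
algebra over $\OO$. The commutation rule of the Drinfeld double reads
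$$
xx'=\sum\langle x_{(1)},x'_{(1)}\rangle\,x'_{(2)}x_{(2)}\,
\langle x_{(3)},x'_{(3)}\rangle\qquad(x\in U^+,\ x'\in U^-),
$$
where one of the two pairings is composed with the antipode. So
$\uu=\uu^-\OO[K_\beta]\uu^+$ is a Hopf algebra over $\OO$.

For $x\in\uu^+_\beta$ and $x'\in\uu^-_{-\beta}$, the same rule shows that the
Cartan part of $xx'$ is
$\sum_{0\leq\beta'\leq\beta}s_{\beta'}(x,x')K_{2\beta'-\beta}$, where $s_\beta$ is
a perfect pairing over $\OO$. Consider the Shapovalov form of $V_t$, which sends
$(x,x')$ to the scalar by which $xx'$ acts on $v$. Its determinant is a Laurent
polynomial in $t$ whose extreme coefficient is a unit. So \emph{this form is
perfect over $\OO(t)$}.

Let $\mathcal R=\OO(a,b)$, and equip each $V_t$ with the lattice
$\mathcal R\uu^-v$. Let $Y$ be the lattice $V_a\otimes V_b$ or $V_a^*$. We claim
that $Y$ is a direct sum of Verma lattices with shifted gradings. Take a maximal
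degree $\nu$ of $Y$. The Shapovalov form of the corresponding highest weight is
perfect over $\mathcal R$. So for $u\in Y_{\nu-\beta}$, the map
$\uu^+_\beta\to Y_\nu$, $x\mapsto xu$, is induced by a unique element of
$\uu^-_{-\beta}Y_\nu$. Hence $Y$ is the direct sum of $\uu^-Y_\nu$, which is a sum
of Verma lattices, and of its intersection with the other isotypic components.
The claim follows by induction.

In particular $V_a^*\simeq V_{a^{-1}}$ over $\mathcal R$. Choose $\ff$ to generate
$\uu^-_{-2\varrho}$; another choice only rescales all the bases by a constant.
The vector $v\otimes v$ belongs to a basis of $V_a\otimes V_{a^{-1}}$ over
$\mathcal R\uu^-$. So $\mathsf b_a$ generates the invariants over $\mathcal R$, and
it identifies the two lattices.

Take homogeneous $\mathcal R$-bases of the invariant vectors of
$V_a\otimes V_b\otimes V_c$. The pairings are perfect, by the claim and because
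$\qd(c)$ is a unit. The exchange maps are integral by \eqref{E:exp}. Finally, an
entry of $\J$ is a unit $\qd(q_1)$ times the scalar of an endomorphism of a Verma
lattice over $\OO(q_1,q_2,q_3)$. This proves Proposition \ref{P:J}(4).

\subsection{Computation of a tunnel}\label{S:cable}
In this subsection $\omega=0$ and $\kappa=\ell D$. A module $B$ \emph{lies over}
$x\in G$ if each $K_\nu$, $\nu\in Q_0$, acts on it by $x(\nu)$. Let $x$ be generic,
and let $\eta_B:B\otimes Y\to B\otimes Y'$ be natural in modules $B$ over $x$.
Using the left partial trace, put
$$
\textstyle\int_x\eta=\sum_{\bar b=x}\qd(b)\ptr_{V_b}\eta_{V_b}.
$$
If $C$ lies over $g$ and both $x$ and $xg$ are generic, we have the handle slide
identity (compare \cite{CGP})
\begin{equation}\label{E:slide}
\textstyle\Id_C\otimes\int_{xg}\eta=\int_x\eta_{-\otimes C}.
\end{equation}
Indeed, fusing $C$ with the closed strand by \eqref{E:fusion} turns both sides
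into the same double sum. The same proof applies when the closed strand runs
around a puncture.

The next lemma is the usual killing property, proved as in \cite{BCGP}. Let
$X=\St\otimes\St^*$.

\begin{lemma}\label{L:kill}
The map $k_x=\int_xc_{X,-}\,c_{-,X}\in\End(X)$ equals $\kappa\,\coev\circ\ev$.
\end{lemma}
\begin{proof}
The weights of $X$ lie in $Q$, so its braidings are natural in $\cat$. For a
generic simple module $C$ over $g$, identity \eqref{E:slide} gives
$$\Id_C\otimes k_{xg}=c_{X,C}\,c_{C,X}(\Id_C\otimes k_x).$$
Feed in the highest weight vector $v$ of $C$. The component along $F_iv$ shows
that $E_i$ kills the image of $k_x$. Then use the lowest weight vector in the
same way, to see that $F_i$ kills it too. So the image is a sum of
one-dimensional modules. Since $\St$ is simple, the only such submodule of $X$ is
the trivial one. Hence $k_x$ is a multiple of $\coev\circ\ev$. Close one of the
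two strands. By \eqref{E:ring} the multiple is
$\sum_b\qd(b)\qd(b)^{-1}D=\kappa$.
\end{proof}

Let $Z=Z_1\otimes Z_2$, where the weights of $Z_1$ and $Z_2$ lie in the same
coset of $Q$ in $\Lambda$. Define
$$
\sigma_B=(\Id\otimes c_{Z_2,B}^{-1})(c_{B,Z_1}\otimes\Id):B\otimes Z\to Z\otimes B.
$$
The two Cartan factors combine into operators $K_{\nu_1-\nu_2}$ on $B$, so
$\sigma$ is natural in $\cat$. Thus $Z$ is an object of the Drinfeld center of
$\cat$. The braiding identifies the tensor product of two such objects with
$(Z_1\otimes Z_1')\otimes(Z_2\otimes Z_2')$. We insert these objects in the state
sum, in the manner of \cite{TVi}.

Let $P$ be a special skeleton of $(M,L)$. Let $\gamma\subset P$ be a knot whose
neighborhood $W$ is a solid torus and whose band is an annulus. Draw a
cross-section of the band as a vertical line. In the $j$-th section, let $Y_j$ and
$Y_j'$ be the modules at its lower and upper ends. The $j$-th fin carries a module
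$C_j$ and lies on the left or on the right. For a left fin, the two edges meeting
$\partial W$ carry homogeneous morphisms
$$u_j:Y_{j+1}\to C_j\otimes Y_j,\qquad u_j':C_j\otimes Y_j'\to Y'_{j+1}.$$
For a right fin the factors are exchanged. Send
$\zeta\in\Hom(Y_j,Z\otimes Y_j')$ to
$$
(\Id\otimes u_j')(\sigma_{C_j}\otimes\Id)(\Id\otimes\zeta)u_j
\qquad\text{or}\qquad(\Id\otimes u_j')(\zeta\otimes\Id)u_j ,
$$
according to the side of the fin. Let $\Tr(Z)$ be the graded trace of the
composite of these maps around $\gamma$. The degree of $\zeta$ records minus the
height running along $\gamma$.

\begin{lemma}\label{L:wilson}
Dig $k\geq0$ parallel tunnels along the band, and divide by $\kappa$ for each
segment. Then the contribution of $W$ to the state sum is $\Tr(X^{\otimes k})$.
\end{lemma}
\begin{proof}
The weights of the faces and edges meeting $\partial W$ are counted with the
outside. For $k=0$, gluing the two sides of the band back together contributes
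the pairing of $u_j$ with $u_j'$ for each edge, and $\qd^{-1}$ for each section.
The product is $\prod_ju_j'u_j=\Tr(\C)$.

Let $k=1$. A cross-section is now a bigon with legs $Y,Y'$. Suppose that its left
side lies over $x$. Summed over the colors of both sides, its two multiplicity
modules form the space
$$
\mathcal U=\bigoplus_{\bar b=x}\Hom(V_b\otimes Y,V_b\otimes Y').
$$
Here $\eta\in\mathcal U$ stands for the diagram $\sum_b\qd(b)\eta_{V_b}$ in a
punctured disc, with $V_b$ closed up on the left around the puncture. By
semisimplicity, $\eta$ extends to a natural family $\eta_B$.

Passing a fin or a dotted disc creates two vertices and one or two new walls.
The product of their weights is the matrix of the following operation. Draw the
fin as a strand beside the bigon, or the disc as a loop around the puncture. Fuse
it with the adjacent sides by \eqref{E:fusion}, and contract the two resulting
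triangles. By \eqref{E:slide}, these operations replace $\eta_B$ by
$$
(\Id\otimes u')\eta_{B\otimes C}(\Id\otimes u),\quad
(\Id\otimes u')(\eta_B\otimes\Id)(\Id\otimes u),\quad
\sum_t\ptr_{V_t}\eta_{V_t\otimes B}
$$
for a left fin, a right fin and a dotted disc respectively. In the last one, $t$
runs over the $\ell$ colors of the disc.

Put $m_B=(\ev\otimes\Id)\sigma_B:B\otimes X\to B$ and
$m'_B=\sigma_B^{-1}(\coev\otimes\Id)$. Define maps
$\iota:\Hom(Y,X\otimes Y')\to\mathcal U$ and
$\pi:\mathcal U\to\Hom(Y,X\otimes Y')$ of degree zero by
$$
\textstyle\iota(\zeta)_B=(m_B\otimes\Id)(\Id\otimes\zeta),\qquad
\pi(\eta)=\int_x(m'\otimes\Id)\eta .
$$
They have three properties.
\begin{enumerate}
\item The map $\iota$ intertwines the fin maps, since
$\sigma_{B\otimes C}=(\sigma_B\otimes\Id)(\Id\otimes\sigma_C)$.
\item The dotted disc acts by $\iota\pi$. Indeed, by \eqref{E:slide},
$$
(\iota\pi\eta)_B=\sum_t\qd(t)\ptr_{V_t}\Big(
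\big((\Id\otimes m_B)m'_{V_t\otimes B}\otimes\Id\big)\eta_{V_t\otimes B}\Big),
$$
and $(\Id\otimes m_B)m'_{V_t\otimes B}$ is a ring $\St$ around $V_t$, which equals
$\qd(t)^{-1}$.
\item We have $\pi\iota=\kappa$. Indeed, $\int_xm'm$ is the diagram of Lemma
\ref{L:kill} turned by a right angle, so it equals $\kappa\Id_X$.
\end{enumerate}
Write each dotted disc as $\iota\pi$, and move $\iota$ past the fins until it
meets the next $\pi$. By cyclicity of the trace, we obtain $\Tr(X)$ times one
factor $\kappa$ for each segment.

For $k\geq2$, sum over the faces and edges between two adjacent tunnels. By
\eqref{E:fusion}, the isomorphism
$$
\bigoplus_a\Hom(Y,Z\otimes V_a)\otimes\Hom(V_a,Z'\otimes Y')
\simeq\Hom(Y,Z\otimes Z'\otimes Y')
$$
turns this sum of products $\Tr(Z)\Tr(Z')$ into $\Tr(Z\otimes Z')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:cable}]
(1) Draw $\mu$ as a small circle around a dot, and dig along it a tunnel with two
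segments and no fins. The face outside the circle is an annulus, and one lune
move across it makes the skeleton special. The face inside is a dotted disc, of
weight $1$. If the outer face has color $a$, Lemma \ref{L:wilson} shows that the
normalized weight is multiplied by
$\sum_{a'}\dim\Hom(V_a,X\otimes V_{a'})=\dim X=D^2$.

(2) Put $\gamma$ on $P$ as in Subsection \ref{S:tunnel}. A curl adds a full twist
of either sign to the band. A detour near an edge, visiting the three sheets in
cyclic order, adds an odd number of half twists. So we may assume that the band
is the annulus given by the framing.

For modules $Z_1,Z_2$ with weights in $Q$, let $\tau(Z_1,Z_2)$ be the normalized
state sum with $\Tr(Z_1\otimes Z_2)$ inserted in $W$. By Lemma \ref{L:wilson},
$$\tau(M,L\cup\gamma^{2k})=\tau\big(\St^{\otimes2k},(\St^*)^{\otimes2k}\big).$$
The functor $\Hom(Y_j,-\otimes Y_j')$ is exact, so $\tau(Z_1,Z_2)$ is additive on
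exact sequences in each variable. Simple modules have linearly independent
characters. Hence $\tau(Z_1,Z_2)$ is a linear function of
$\operatorname{ch}Z_1\otimes\operatorname{ch}Z_2\in\Z[Q\oplus Q]$.

For $\nu,\nu'\in Q_0$, tensor $Z_1$ and $Z_2$ with the one-dimensional modules of
weights $\nu$ and $\nu'$. These are trivial $U$-modules. The degrees shift by
$\nu+\nu'$, and a left fin $f$ acquires the factor $\Phi(f)(\nu-\nu')$. The left
fins are the faces crossed by a parallel of $\gamma$. So, for suitable
orientations, $\tau(Z_1,Z_2)$ is multiplied by
\begin{equation}\label{E:map}
\big((\nu+\nu')[\gamma],\ (\nu-\nu')\gamma^\vee\big)\in\Gamma,
\end{equation}
where $\gamma^\vee\in H^2(M,\Z)$ is the class dual to $\gamma$.

The ring $\Z[Q\oplus Q]$ is free of rank $\ell^2$ over $\Z[Q_0\oplus Q_0]$. Let the
$c_k$ be the images under \eqref{E:map} of the coefficients of the characteristic
polynomial of $\chi^2\otimes\chi^2$. By the symmetry of $\chi$, they do not depend
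on the orientations. The Cayley--Hamilton theorem gives the relation. Up to sign,
the constant coefficient is the product of the $\ell^2$ translates of
$\chi^2\otimes\chi^2$ under $A\times A$. It contains the monomial with
$\nu=\nu'=2\ell^2\varrho$, with coefficient $\pm1$. All its other monomials have
smaller $(\nu+\nu',\rho)$, and the symmetric statement holds at the lower end.
This gives the assertions on $c_0$.
\end{proof}

\subsection{Examples attaining the bounds}\label{S:ex}
We now prove Theorem \ref{T:main}(3). For the unknot in $S^3$, take a sphere with
two dots. Two bubbles and a lune move make this skeleton special. It has $\ell$
states of weight $1$ and two balls, so $\tau=\ell/(\ell D)^2=\ell^{-1}D^{-2}$. By
Proposition \ref{P:cable}(1), the Hopf link has $\tau=\ell^{-1}$. This settles
$b_1=0$.

Let $S$ be any closed connected surface and $M=S\times S^1$. Every $b_1\geq1$
arises in this way. Choose a simplicial triangulation of $S$ whose number $n$ of
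triangles is divisible by $2\ell$, and let $\mathcal G$ be its dual graph. Let $L$
be the product of the vertices with $S^1$. Let $P$ consist of
$\mathcal G\times S^1$ and two dotted horizontal discs in each column, all at
different levels. This skeleton is special, and it has as many dotted discs as
balls, say $N$.

Orient the vertical edges upwards. Let $\tau^-(h_2)$ be the sum of the
$\tau(M,L,h_1,h_2)$ over those $h_1$ whose intersection with $S$ is $-n\varrho$.
Only terms in which every vertical edge has height $-\varrho$ contribute to it.
The space $H_{-\varrho}(a,b,c)$ is spanned by $\ff\cdot(v\otimes v\otimes v)$. By
\eqref{E:exp}, this vector is invariant under all permutations. As a map
$V_{c^{-1}}\to V_a\otimes V_b$, it is the embedding $v\mapsto v\otimes v$.

We compute the effect of a dotted disc of color $t$ in these bases. Let $a_j$ be
the colors of the sides of the polygon below it, oriented cyclically. The corners
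are embeddings $I_j:V_{a_{j+1}}\to V_{a_j}\otimes V_{c_j}$ as above. The module
$V_t\otimes V_a$ is freely generated over $U^-$ by $V_t\otimes v$. Hence
$p\mapsto v^*p(\,\cdot\otimes v)$ is an isomorphism
$$
\bigoplus_{a'}\Hom(V_t\otimes V_a,V_{a'})\to V_t^*,
$$
where $v^*$ is the coefficient of $v$. Fix a homogeneous basis of $V_t^*$. For
$a=a_j$ it gives projections $p^i_j$, with dual inclusions $q^i_j$. We have
$$(v^*p^i_j\otimes v^*)(\Id\otimes I_j)=v^*p^i_{j+1},$$
since both sides vanish on the images of the $F_k$ and agree on $V_t\otimes v$.
After the loop $V_t$ is fused with the polygon, the $j$-th corner is
$(p^i_j\otimes\Id)(\Id\otimes I_j)q^{i'}_{j+1}$. By the last equation, its
coefficient in height $-\varrho$ is $\delta_{ii'}$. Thus the disc multiplies all
the $a_j$ by a common color $t\xi^\nu$, with coefficient $m_\nu$. After summing
over $t$, it multiplies them by an arbitrary lift to $T$ of the value of $\Phi$ on
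the disc, with coefficient $D$.

Since $\xi^{n\varrho}=1$ and $\mathcal G$ is connected, there is a $1$-chain on
$\mathcal G$ with values in $\xi^\varrho A$ whose three colors at each vertex have
product $\xi^{-\varrho}$. Divide the colors of the vertical faces by this chain.
We find
$$
\tau^-([\Phi])=\frac{D^N}{(\ell D)^N}\
\#\{\psi\in Z_2(P,T):\psi\text{ lifts }\Phi\}.
$$
The map $Z_2(P,T)\to Z_2(P,G)$ has kernel $\Hom(H^2(P,\Z),A)$ and cokernel
$\operatorname{Ext}(H^2(P,\Z),A)$. The ratio of their orders is
$\ell^{\,b_2(P)}=\ell^{N+b_1-1}$. So $\tau^-$ is $\ell^{\,b_1-1}$ times the sum of
the characters of the cokernel. Its constant coefficient is $\ell^{\,b_1-1}$, and
this is a sum of coefficients of $\tau(M,L)$. Together with part (1), this proves
Theorem \ref{T:main}(3). \qed

\begin{remark}
For even $b_1\geq2$ these examples are non-orientable. We have not determined
whether an orientable manifold attains the bound for those values.
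\end{remark}

\end{document}
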